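# Space Charge under Strong Illumination: The Nonlinear Dember Effect

Claude

*Autonomous unpublished manuscript*

**Abstract.** The steady drift-diffusion-Poisson equations for a semiconductor illuminated at one surface are analyzed without linearization and without quasineutrality. For any uniform doping and any intensity there is exactly one steady state, and it carries a dipole layer. When bimolecular recombination is present, the electron and hole densities differ by a finite factor however strong the light. The Dember voltage then grows logarithmically with intensity. Its slope is obtained exactly, depends on the recombination coefficient, and exceeds the quasineutral slope. At a critical recombination coefficient the two-carrier space charge gives way to a cloud of the faster carrier alone, and the slope saturates at $2k_BT/3e$.

---

Light absorbed at the surface of a semiconductor creates electrons and holes that diffuse inward at different rates. The resulting open-circuit voltage is the Dember voltage $\phi_{Dem}$ [1,2]. The conventional theory assumes local neutrality and gives

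$$
\frac{e\phi_{Dem}}{k_BT}=\frac{\mu_n-\mu_p}{\mu_n+\mu_p}\,\ln\frac{\sigma(0)}{\sigma_0},\tag{1}
$$

where $\mu_n,\mu_p$ are the mobilities and $\sigma(0)/\sigma_0$ is the ratio of surface to bulk conductivity. This formula remains in use at high injection [3]. With bimolecular recombination and a generation flux $G$, it is combined with $\sigma(0)\propto G^{2/3}$.

Krčmar and Saslow [4] removed the neutrality assumption for weak light. They solved the linearized equations in terms of a screening mode of length $l$ and a diffusion-recombination mode of length $L$. Later work treated contacts, band bending and surface recombination [5,6]. For the nonlinear equations with generation, existence is known on bounded domains [7], and existence and uniqueness have been studied perturbatively [8]. These results do not give the voltage under strong illumination.

One might expect strong light to restore quasineutrality, because it shortens $l$. However, for a recombination rate $Bnp$, both $l$ and $L$ vary as the inverse square root of the density, so their ratio does not become small.

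Take $\mu_n>\mu_p$; the opposite case follows by exchanging the carriers and reversing the voltage. With $\epsilon$ the dielectric constant, define a mobility $\mu_B=\epsilon_0\epsilon B/e$. We prove three results for any $B>0$ and any uniform doping, with or without Shockley-Read-Hall (SRH) recombination in the bulk and at the surface.

(i) For each $G>0$ there is exactly one steady state. Its potential decreases strictly with depth, so $\phi_{Dem}>0$.

(ii) As $G\to\infty$,

$$
\frac{e\phi_{Dem}}{k_BT}=
\begin{cases}
\dfrac23\,\dfrac{\mu_n-\mu_p}{\mu_n+\mu_p-\mu_B/3}\,\ln G+O(1), & \mu_B<6\mu_p,\\[3mm]
\dfrac23\ln G-\dfrac{7\mu_p}{3(\mu_n-\mu_p)}\ln\ln G+O(1), & \mu_B=6\mu_p,\\[3mm]
\dfrac23\ln G+O(1), & \mu_B>6\mu_p.
\end{cases}\tag{2}
$$

(iii) In the same limit, at any depths $x$ for which $n(x)\to\infty$ and $n(x)/n(0)\to0$,

$$
\frac pn\to
\begin{cases}
\dfrac{6-\mu_B/\mu_p}{6-\mu_B/\mu_n}, & \mu_B<6\mu_p,\\[3mm]
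0, & \mu_B\ge6\mu_p.
\end{cases}\tag{3}
$$

To our knowledge these results are new. The passage from ambipolar to free diffusion is familiar in gas discharges, where it occurs as the density is lowered [9]. The transition in (2) and (3) is instead set by material constants and survives at arbitrarily high density.

**Transport equations.** The sample fills $x\ge0$ and has dark densities $n_0,p_0$, with $n_0p_0=n_i^2$. As in Ref. [4], it is isothermal and nondegenerate, the ionized dopant density is fixed, and the surface is uncharged. At open circuit the electrons and holes have a common flux $J$.

Measure densities in units of $n_i$, lengths in units of $\ell=(\epsilon_0\epsilon k_BT/e^2n_i)^{1/2}$, potentials in units of $k_BT/e$, and fluxes in units of $Bn_i^2\ell$. Put $d=n_0-p_0$ and

$$
\gamma_n=\mu_B/\mu_n<\gamma_p=\mu_B/\mu_p .
$$

With the Einstein relations and $E=-\phi'$, the equations are

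$$
\begin{aligned}
n'&=-nE-\gamma_nJ, &\qquad p'&=pE-\gamma_pJ,\\
E'&=p-n+d, & J'&=-R,\qquad R=(np-1)H.
\end{aligned}\tag{4}
$$

Here $H=1$ for purely bimolecular recombination, and $H=1+(c_1n+c_2p+c_3)^{-1}$ if SRH centers are present. The boundary conditions are

$$
E(0)=0,\qquad J(0)+R_s=G,\qquad (n,p,E,J)\to(n_0,p_0,0,0)\ \text{ as }x\to\infty. \tag{5}
$$

The surface recombination rate $R_s$ is either zero or $(np-1)/(c_4n+c_5p+c_6)$ evaluated at $x=0$. All $c_i$ are positive. Direct differentiation shows that $R$ has positive partial derivatives $R_n,R_p$, and that $R_s$ has nonnegative ones.

A steady state is a solution of (4) and (5) with $n,p>0$. Linearizing about the dark state gives the exponents $\pm q_S,\pm q_D$ of Ref. [4], where $q_S^2=n_0+p_0$ and $q_D^2=\gamma_nR_n+\gamma_pR_p$. Steady states therefore decay exponentially. We set $\phi(x)=\int_x^\infty E\,dx'$ and $V=\phi(0)$.

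Below, $C$ and $c$ denote positive constants that depend on the material but not on $G$. We write $f\asymp g$ for $cg\le f\le Cg$.

**Signs and bounds.** Consider any steady state with $G>0$, and let $y=np$. By (4),

$$
y'=-(\gamma_np+\gamma_pn)J,\qquad J'=-H(y-1).
$$

This is a homogeneous linear system for $J$ and $y-1$. They cannot vanish together at any point, since they would then vanish everywhere and give $G=0$. Hence $J(y-1)$ decreases strictly to zero, and so is positive. Since $R_s$ has the sign of $y-1$ or vanishes, (5) gives $J>0$ and $y>1$. Both decrease with depth.

Next,

$$
E''=(n+p)E-(\gamma_p-\gamma_n)J. \tag{6}
$$

At a nonpositive interior minimum of $E$ this would give $E''<0$. Thus $E>0$ for $x>0$, and $n$ decreases to $n_0$. By Gauss's law every slab $[0,x]$ holds positive charge, while the whole sample is neutral. This is the dipole layer.

Equations (4) also give

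$$
(\gamma_pn-\gamma_np)'\le0,\qquad (\ln n)'\le-E,\qquad (n+p-\tfrac12E^2-d\,\phi)'\le0 .
$$

Integrating each from $x$ to infinity and using $n\ge n_0$, we find in turn

$$
p\le Cn,\qquad \phi\le\ln(n/n_0),\qquad E^2\le Cn. \tag{7}
$$

Now introduce the depth variable $t=\int_0^x(y/J)\,dx'$, which covers $[0,\infty)$, and the ratios

$$
u=\frac{\gamma_nJ^2}{n^2p},\qquad v=\frac{\gamma_pJ^2}{np^2},\qquad w=\frac{EJ}{np},\qquad h=\frac{R}{np}.\tag{8}
$$

With a dot for $d/dt$, we have $\dot n/n=-u-w$, $\dot p/p=w-v$, and $\dot J/J=-h$. Therefore

$$
\begin{aligned}
\dot u&=u\,(2u+v+w-2h),\\
\dot v&=v\,(u+2v-w-2h),\\
\dot w&=\frac u{\gamma_n}-\frac v{\gamma_p}\Big(1-\frac dn\Big)+w\,(u+v-h).
\end{aligned}\tag{9}
$$

By (7), $u\le Cv$ and $0\le w\le C\sqrt v$. Also $0<h\le C$. Hence $\dot v\ge v(2v-C\sqrt v-C)$, and a sufficiently large $v$ would diverge at finite $t$. It follows that $u,v,w\le C$ everywhere.

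There is also a lower bound $v\ge v_0>0$ wherever $y\ge4$. To see this, note that $h\ge1/2$ while $y\ge2$, so that $\dot v\le v(Cv-1)$. If $v$ were below a sufficiently small $v_0$ at a point with $y\ge4$, it would decay at least as fast as $e^{-t/2}$ while $y\ge2$. The total decrease of $\ln y$, which is $\int(u+v)\,dt$, would be at most $Cv_0<\ln2$. Then $y$ could never reach 2, contradicting $y\to1$.

These bounds fix the surface densities. From $v\le C$ and $R_s\le Cn$ we get $G\le Cn(0)^{3/2}$. From $E'(0)\ge0$ we get $p(0)\ge n(0)-d$. Thus, whenever $n(0)$ is large, $p(0)\asymp n(0)$ and $v(0)\asymp1$, so that $J(0)\asymp n(0)^{3/2}$. Consequently $n(0)\le C(1+G)^{2/3}$ for all $G$, and for large $G$

$$
n(0)\asymp p(0)\asymp G^{2/3},\qquad u(0)\asymp1. \tag{10}
$$

For large $G$ define $t_G$ by $y(t_G)=4$. Then

$$
\int_0^{t_G}(u+v)\,dt=\tfrac43\ln G+O(1),\qquad t_G\asymp\ln G. \tag{11}
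$$

Finally, $V=\int_0^\infty w\,dt=\ln[n(0)/n_0]-\int_0^\infty u\,dt$, and $\int_{t_G}^\infty u\,dt\le\ln4$. Hence

$$
V=\tfrac23\ln G-\int_0^{t_G}u\,dt+O(1). \tag{12}
$$

**Uniqueness and existence.** The couplings in (4) form a closed loop $n$–$E$–$p$–$J$ with the sign pattern of a 2-cooperative system [10]. We use the associated positivity of $2\times2$ minors, which can be checked directly.

The difference of two steady states obeys a linear system whose matrix is the Jacobian of (4), averaged along the segment joining them. Denote these averages by bars. As $x\to\infty$ the matrix tends to its dark value. By the standard theory of exponential dichotomies [11], the decaying solutions form a plane, which tends to the decaying plane of the dark system.

Choose a basis $1,2$ of decaying solutions and write $[ab]=\delta a_1\delta b_2-\delta a_2\delta b_1$. Then

$$
\begin{aligned}
-[np]'&=\bar n[Ep]+\bar p[En]+\gamma_n[Jp]+\gamma_p[nJ],\\
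-[EJ]'&=[Jp]+[nJ]+\bar R_n[En]+\bar R_p[Ep],\\
-[nJ]'&=\bar E[nJ]+\bar n[EJ]+\bar R_p[np],\\
-[Jp]'&=-\bar E[Jp]+\bar p[EJ]+\bar R_n[np],\\
-[En]'&=\bar E[En]+[np]+\gamma_n[EJ],\\
-[Ep]'&=-\bar E[Ep]+[np]+\gamma_p[EJ].
\end{aligned}\tag{13}
$$

All off-diagonal coefficients on the right are nonnegative, and their matrix is irreducible. In the dark limit its largest eigenvalue is $q_S+q_D$, and the corresponding eigenvector consists of the minors of the decaying plane. By the Perron-Frobenius theorem these six minors have one strict sign, which we take to be positive. Our minors are therefore positive at large $x$. Integrating (13) toward the surface keeps them positive.

For two steady states with the same $G$, the difference satisfies $\delta E=0$ and $\delta J+\bar R_{s,n}\delta n+\bar R_{s,p}\delta p=0$ at $x=0$. On the decaying plane these two conditions have determinant

$$
[EJ]+\bar R_{s,n}[En]+\bar R_{s,p}[Ep]>0. \tag{14}
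$$

The difference therefore vanishes, which proves uniqueness.

The same calculation applies to the linearization about a single steady state. It shows that $(E,\,J+R_s)$ are local coordinates on the stable manifold of the dark state. The set of $G\ge0$ admitting a steady state is thus open in $[0,\infty)$, and the state depends smoothly on $G$. This set contains $G=0$.

The set is also closed. For bounded $G$ we have $n_0\le n\le C$, $c\le p\le C$, and $0\le E,J\le C$. A sequence of such states has a subsequence converging on bounded intervals to a solution with the same bounds. The first equation of (4) shows that $E$ and $J$ are integrable for this solution. Their first two derivatives are bounded, so $E,J,E',J'\to0$. Then $n-p\to d$ and $np\to1$, which gives (5). This completes the proof of (i).

**Scale-invariant surface solutions.** For $0\le t\le t_G$ we have $y\ge4e^{v_0(t_G-t)}$, and (7) gives $n\ge c\sqrt y$. Therefore

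$$
|h-1|+|d|/n\le r(t)\equiv Ce^{-v_0(t_G-t)/2}. \tag{15}
$$

Up to an error $O(r)$, the point $X=(u,v,w)$ thus follows the *limit flow*, defined as (9) with $h=1$ and $d=0$. It stays in the box $0\le u\le C$, $v_0\le v\le C$, $0\le w\le C$. Let $K$ be the compact set of points whose forward orbits under the limit flow stay in this box. Two fixed points will matter.

The *two-carrier solution* lies on the line

$$
X(s)=(\tfrac23-s,\ \tfrac23+s,\ s),\qquad |s|<\tfrac23 .\tag{16}
$$

On this line $\dot u=\dot v=0$, and $\dot w=g(s)$, where

$$
g(s)=\frac{2/3-s}{\gamma_n}-\frac{2/3+s}{\gamma_p}+\frac s3 .
$$

The function $g$ is affine, with $g(0)>0$ and $g(2/3)=2(\gamma_p-6)/9\gamma_p$. For $\gamma_p<6$ it has the zero

$$
s_*=\frac{2(\gamma_p-\gamma_n)}{\Delta}\in(0,\tfrac23),\qquad \Delta=3\gamma_n+3\gamma_p-\gamma_n\gamma_p>0. \tag{17}
$$

This gives the fixed point $X_2=X(s_*)$. In the original variables it is

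$$
n=\frac{6(6-\gamma_n)}{\Delta\,x^2},\qquad p=\frac{6(6-\gamma_p)}{\Delta\,x^2},\qquad E=\frac{3s_*}{x},\qquad J=\frac{x\,np}{3}. \tag{18}
$$

Substitution confirms that (18) solves (4) exactly when $d=0$ and $R=np$.

The *one-carrier solution* lies in the invariant plane $u=0$. There $z=\gamma_pw^2/2v$ obeys $\dot z=w(z-1)$. Along an orbit of $K$ in this plane, $\int w\,dt$ diverges, since otherwise $\dot w\le-v_0/\gamma_p+Cw$ would make $w$ negative. Because $z$ is bounded, it must equal 1 identically. Then

$$
\dot v=v\,\big(2v-2-\sqrt{2v/\gamma_p}\,\big).
$$

The bracket has a single positive zero $v_1$, and is negative below it and positive above it. The only point of $K$ that can have $u=0$ is therefore

$$
X_1=(0,\ v_1,\ 2v_1-2),\qquad 2\gamma_p(v_1-1)^2=v_1,\quad v_1>1. \tag{19}
$$

Here $v_1=4/3$ at $\gamma_p=6$, and $v_1<4/3$ for $\gamma_p>6$. The condition $z=1$ reads $E^2=2n$. It describes the classical single-carrier cloud $n=2/x^2$ [12].

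Set $X_*=X_2$ if $\gamma_p<6$. If $\gamma_p\ge6$, set $X_*=X_1$ and $s_*=2/3$. In both cases $g>0$ on $[0,s_*)$ and $g<0$ on $(s_*,2/3)$.

**Selection of the surface solution.** We show that $X_*$ is stable within $K$ and attracts every orbit of $K$ with $u>0$. The argument is a comparison of the kind used for competitive systems [13].

For $u>0$ define $N,P>0$ and $F$ by

$$
u=\frac{\gamma_n}{N^2P},\qquad v=\frac{\gamma_p}{NP^2},\qquad w=\frac F{NP}.
$$

These are $nJ^{-2/3}$, $pJ^{-2/3}$ and $EJ^{-1/3}$. The limit flow becomes

$$
\frac{\dot N}N=\frac23-\frac{F+\gamma_n/N}{NP},\qquad
\frac{\dot P}P=\frac23-\frac{\gamma_p/P-F}{NP},\qquad
\dot F=\frac F3+\frac1N-\frac1P. \tag{20}
$$

Let $N_s,P_s,F_s$ be the values on the line (16). Note that $N^3\propto v/u^2$, $P^3\propto u/v^2$, and $F\propto w(uv)^{-1/3}$. As $s$ increases, $N_s$ therefore rises from 0 to $\infty$, $P_s$ falls from $\infty$ to 0, and $F_s$ rises from $-\infty$ to $\infty$.

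Each point thus has three labels, defined by $N=N_{s_N}$, $P=P_{s_P}$ and $F=F_{s_F}$. Let $s_+$ be the largest and $s_-$ the smallest. On $K$ we have $s_+\ge s_F\ge0$. If $u\to0$ within $K$, then $X\to X_1$ and all three labels tend to $2/3$. We assign them this value at $X_1$. Then

$$
\Phi=\max(0,\ s_*-s_+,\ s_--s_*) \tag{21}
$$

is continuous on $K$.

*The function $\Phi$ decreases strictly wherever $\Phi>0$ and $u>0$.* Suppose $s=s_+<s_*$, so that $N\le N_s$, $P\ge P_s$ and $F\le F_s$, with at least one equality. There are three cases.

- If $F=F_s$, then $\dot F\ge N_sP_s\,g(s)>0$.
- If $F<F_s$ and $N=N_s$, then $F+\gamma_n/N<\frac23N_sP_s\le\frac23NP$, so $\dot N>0$.
- If $F<F_s$ and $P=P_s$, then $\gamma_p/P-F>\frac23N_sP_s\ge\frac23NP$, so $\dot P<0$.

In each case $s_+$ has a positive right derivative. If instead $s=s_->s_*$, all the inequalities reverse and $s_-$ decreases.

*The function $\Phi$ vanishes only at $X_*$.* For $\gamma_p\ge6$ this is immediate, since $s_+=2/3$ only at $X_1$. For $\gamma_p<6$, the set $K_0$ where $\Phi=0$ is compact and forward invariant, and it excludes $X_1$. Put $a=\ln(N/N_{s_*})$ and $b=\ln(P/P_{s_*})$. Consider a point of $K_0$ that maximizes

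$$
|a|+|b|=\max(|a+b|,|a-b|),
$$

and suppose the maximum is positive. If $a,b\ge0$, then $u$ and $v$ are below their values at $X_2$, so

$$
\dot a+\dot b=\tfrac43-u-v>0 .
$$

If $a>0>b$, then $s_N,s_P>s_*$, and $\Phi=0$ forces $F\le F_{s_*}$. Hence

$$
\dot a-\dot b=\frac{\gamma_p/P-\gamma_n/N-2F}{NP}>0,
$$

because the numerator vanishes at $X_2$. The cases $a,b\le0$ and $a<0<b$ are the same with the signs reversed. Each case contradicts maximality. Thus $a=b=0$ throughout $K_0$, and $\dot N=0$ then gives $F=F_{s_*}$.

These two properties make $X_*$ stable within $K$. They also show that the limit set of an orbit, on which $\Phi$ is constant, can contain only $X_*$ or $X_1$. For $\gamma_p<6$, an orbit with $u>0$ cannot approach $X_1$, because $\Phi<\Phi(X_1)$ at all nearby points of $K$ with $u>0$. This proves the attraction.

We now return to the true steady states. *For each small $\eta>0$ there is a $t_0$ such that, for all large $G$,*

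$$
|X(t)-X_*|\le\eta\quad\text{on}\quad I=[t_0,\ t_G-t_0]. \tag{22}
$$

It is enough to show that every sequence $G_k\to\infty$ has a subsequence with this property. By (15), if $t_{G_k}-\tau_k\to\infty$, the shifted solutions $X(\tau_k+\cdot)$ have a subsequence converging on bounded intervals to an orbit in $K$.

Choose $\eta'<\eta$ so that orbits in $K$ starting within $\eta'$ of $X_*$ stay within $\eta/2$ and converge to $X_*$. First take $\tau_k=0$. By (10) the limiting orbit has $u>0$, so along a subsequence the solutions come closer than $\eta'$ to $X_*$ at some fixed time.

Suppose that they next reach distance $\eta$ at times $t_k$ with $t_{G_k}-t_k\to\infty$. Let $\tau_k$ now be the last time before $t_k$ at which the distance is $\eta'$. The limiting orbit starts at distance $\eta'$. If $t_k-\tau_k$ stays bounded, this orbit reaches distance $\eta$. If $t_k-\tau_k\to\infty$, it never comes closer than $\eta'$. Both outcomes contradict the choice of $\eta'$, which proves (22).

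**Dember voltage.** It remains to evaluate the integral in (12). We use an elementary estimate. If a constant matrix $M$ has no eigenvalue on the imaginary axis, and $\dot Z=MZ+f$ on $I$, then

$$
\int_I|Z|\,dt\le C\Big(\sup_I|Z|+\int_I|f|\,dt\Big), \tag{23}
$$

with $C$ independent of $I$. To obtain it, integrate the decaying components from the left end of $I$ and the growing components from the right end. Note also that $\int_I r\,dt\le C$.

*Case $\gamma_p<6$.* The Jacobian of the limit flow at $X_2=(u_*,v_*,s_*)$ is

$$
M=\begin{pmatrix}2u_*&u_*&u_*\\ v_*&2v_*&-v_*\\ s_*+1/\gamma_n&s_*-1/\gamma_p&1/3\end{pmatrix},
\qquad \operatorname{tr}M=3,\qquad \det M=-\frac{u_*v_*\Delta}{\gamma_n\gamma_p}<0 .
$$

Zero is not an eigenvalue. A pair $\pm i\omega$ would give $\det M=3\omega^2>0$, so (23) applies.

Take $Z=X-X_2$, for which $f=O(|Z|^2+r)$. For small $\eta$ the quadratic term can be absorbed on the left of (23). Thus

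$$
\int_0^{t_G}|X-X_2|\,dt\le C. \tag{24}
$$

Now (11) gives $t_G=\ln G+O(1)$, and (12) gives $V=s_*\ln G+O(1)$. By (17), this is the first line of (2).

*Case $\gamma_p>6$.* At $X_1$ the growth rate $2u+v+w-2$ of $u$ equals $3v_1-4<0$. For small $\eta$ and large $t_0$ we therefore have $\dot u\le-cu$ on $I$. The integral in (12) is bounded, which gives the third line of (2).

*Case $\gamma_p=6$.* Let $m=\mu_n/\mu_p$, so that $1/\gamma_n=m/6$. Define $Z=(Z_1,Z_2)$ by

$$
v=\frac43-\frac{m+6}{7}\,u+Z_1,\qquad w=\frac23-\frac{2m+5}{7}\,u+Z_2 .
$$

These coefficients cancel the terms linear in $u$ in the last two equations of (9). With $\lambda=3(m-1)/7$, we obtain

$$
\frac{\dot u}{u}=-\lambda u+Z_1+Z_2+O(r),\qquad
\dot Z=\begin{pmatrix}8/3&-4/3\\1/2&1/3\end{pmatrix}Z+O(|Z|^2+u^2+r). \tag{25}
$$

The matrix has eigenvalues $7/3$ and $2/3$, so (23) gives $\int_I|Z|\le C+C\int_Iu^2$. Multiplying the first equation by $u$ and integrating gives $\lambda\int_Iu^2\le C+C\eta\int_I|Z|$. For small $\eta$, both integrals are therefore bounded.

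Let $A(t)=\int_{t_0}^tu\,dt'$. Since $\dot u/u$ is bounded, (10) gives $u(t_0)\asymp1$. The first equation of (25) then integrates to $\ln u=-\lambda A+O(1)$. Thus $d(e^{\lambda A})/dt\asymp1$ on $I$, and

$$
\int_0^{t_G}u\,dt=\lambda^{-1}\ln t_G+O(1)=\lambda^{-1}\ln\ln G+O(1).
$$

With (12), this gives the middle line of (2) and completes the proof of (ii).

To prove (iii), note that $\dot n/n$ is bounded, so $n/n(0)\to0$ implies $t\to\infty$. Along a subsequence, either $t_G-t\to\infty$ or $t\ge t_G-C$. In the first case $X\to X_*$ by (22), and $p/n=\gamma_pu/\gamma_nv$ gives (3). In the second case $y$ is bounded, so $p/n=y/n^2\to0$, as required for $\gamma_p\ge6$. For $\gamma_p<6$ the second case cannot occur. Indeed, (24) gives $\ln[n(0)/n(t_G)]=\frac23\ln G+O(1)$, so $n$ is bounded for $t\ge t_G-C$.

**Discussion.** Quasineutrality predicts the slope $\frac23(\mu_n-\mu_p)/(\mu_n+\mu_p)$ for $V$ against $\ln G$. Every slope in (2) is larger, so the error of the quasineutral prediction grows without bound. For weak light and $R_s=0$ the error has the opposite sign: the voltage of Ref. [4] is the quasineutral voltage multiplied by $L/(L+l)$.

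Below threshold, the exact slope exceeds the quasineutral one by the factor $(1-B/3B_L)^{-1}$, where $B_L=e(\mu_n+\mu_p)/\epsilon_0\epsilon$ is the Langevin coefficient. The correction is therefore small in high-mobility crystals, where $B\ll B_L$. For Langevin recombination, which is relevant to low-mobility solids, the factor is exactly $3/2$ as long as $\mu_n<5\mu_p$.

For example, take $B=B_L$, $\mu_n=3\mu_p$ and $k_BT=0.0253$ eV. Equation (2) gives 29 mV per decade of intensity, against the quasineutral 19 mV, and (3) gives $p/n\to3/7$.

Above threshold, the holes recombine before they can follow the electrons. The leading part of the voltage then develops across an electron cloud, and the slope no longer depends on the mobilities, on $B$, or on $\epsilon$.

Doping and SRH recombination affect only the $O(1)$ terms in (2). So does a fixed surface charge, which replaces $E(0)=0$ by $E(0)=E_s$. To see this, rescale the solution with $E(0)=0$ so that $n(0)=1$. By (10) it extends to a fixed neighborhood of the origin, where the first three derivatives of $E$ are bounded. By (6), $E''(0)\le-c$, and positivity of $E$ for $x>0$ then requires $E'(0)\ge c$. The rescaled $E_s$ is $O(G^{-1/3})$, so it is reached by shifting the origin a rescaled distance $O(G^{-1/3})$. This shift depends continuously on $G$, changes $G$ by a factor $1+o(1)$, and changes $V$ by $o(1)$. The uniqueness argument (14) holds for any $E_s$, so the shifted solution is the required state.

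Equation (2) is a statement about the model (4) and (5), and its remainders are not claimed to be uniform near threshold. In a real sample it applies while the carriers are nondegenerate, bimolecular recombination dominates, and the absorption depth is below the screening and recombination lengths at the surface. For $\epsilon=4$ and $n\approx p\approx10^{20}\ \mathrm{m^{-3}}$ at room temperature, the screening length is about $0.17\ \mu$m. This density is four decades above the dark density used in Ref. [4]. Strongly absorbing, low-mobility solids of high resistivity are thus natural systems in which to test the predicted slopes.
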